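\documentclass[a4paper,abstract=true,headings=normal]{scrartcl}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\fosum}{\textsf{\upshape FO(SUM)}}
\newcommand{\ifpsum}{\textsf{\upshape IFP(SUM)}}
\newcommand{\sifpsum}{\textsf{\upshape sIFP(SUM)}}
\newcommand{\Net}{\mathcal N}
\newcommand{\RNet}{\widetilde{\Net}}
\newcommand{\A}{\mathcal A}
\newcommand{\K}{\mathbf K}
\newcommand{\In}{\mathrm{In}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\ready}{\mathit{ready}}
\newcommand{\init}{\mathit{init}}
\newcommand{\size}{\mathit{size}}
\newcommand{\If}{\textsf{if }}
\newcommand{\Then}{\textsf{ then }}
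\newcommand{\Else}{\textsf{ else }}
\newcommand{\ElseIf}{\textsf{else if }}
\renewcommand{\vec}[1]{\boldsymbol{#1}}
\newcommand{\num}[1]{\langle #1\rangle}
\DeclareMathOperator{\ifp}{\mathsf{ifp}}
\DeclareMathOperator*{\avg}{avg}

\begin{document}

\title{Polynomial-time querying of neural networks via two recursive rules}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Grohe, Standke, Steegmans and Van den Bussche showed that scalar fixpoint logic with summation has polynomial-time data complexity, and that it expresses every polynomial-time model-agnostic query on neural networks with polynomially bounded reduced weights. We give short, self-contained proofs of both statements. For the first, a single common denominator replaces the normal form theorem and the case analysis of terms. For the second, we write down the defining sentence. It has two recursive rules and needs neither transductions nor the Immerman--Vardi theorem. With a third rule, the reduced weights may have polynomially many bits.
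\end{abstract}

\section{Introduction}

A query language for neural networks can be held to two standards:
\begin{itemize}
\item Every query written in the language should be feasible to evaluate.
\item Every feasible question about the function that a network represents should be expressible, whatever the depth of the network.
\end{itemize}
Grohe, Standke, Steegmans and Van den Bussche \cite{gssv} proposed the logic \sifpsum, the scalar fragment of fixpoint logic with summation. They proved that it meets the first standard. They also proved that it meets the second on networks whose weights are polynomially bounded after equivalent neurons have been merged. This completeness theorem, with its matching upper bound, is the subject of the present paper.

The original proof of the upper bound first brings an expression into a normal form, which has to be checked to preserve scalarness. It then tracks two numerical bounds through every kind of term. We evaluate the expression as it stands. All intermediate results are fractions over powers of one integer, and that integer has polynomially many bits.

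The original completeness proof defines the depth of nodes, a canonical quasi-order, the reduced weights, an indexed order on tuples, and numerators and denominators in lowest terms. From these it builds an ordered copy of the reduced network by a transduction, and it finishes with the Immerman--Vardi theorem. We keep the underlying plan of ordering the classes of neurons and presenting the reduced network to a machine, but need much less to carry it out. One rule ranks the neurons in a forward pass. Depth is never computed, since it is the round in which a neuron gets its rank. The term that compares neurons in this pass also gives every weight and bias of the reduced network. A single equation then writes these on a tape, and a second rule runs the machine. No copy of the network is built, and all formulas are given explicitly.

Section~\ref{secrel} discusses earlier work, and Section~\ref{secprel} fixes the definitions. Section~\ref{seceval} proves the upper bound and Section~\ref{seccomp} completeness. Section~\ref{seconc} concludes. The appendix proves an extension to larger weights, on which nothing else depends.

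\section{Related work}\label{secrel}

Theorems~\ref{theo:eval} and~\ref{theo:complete} below are Theorems~5.3 and~5.10 of \cite{gssv}. That paper is also the source of the scalar fragment, of the reduced network, and of the ideas of comparing neurons lexicographically and representing integers by tuples of nodes. Grohe's overview \cite{grohe} restates both theorems; we know of no proofs other than the original ones. The underlying logics go back to Gr\"adel and Gurevich \cite{gg} and Gr\"adel and Meer \cite{gm}, and were applied to networks of fixed depth in \cite{ql4nn}.

Ordering a quotient in order to capture a complexity class is a known method, used by Abiteboul and Vianu \cite{av} and, for bisimulation, by Otto \cite{otto}. The equivalence of neurons is close to Prabhakar's bisimulation for neural networks \cite{prabhakar}. Our second rule is the usual computation table \cite{cook}, indexed by tuples as in the work of Immerman \cite{immerman} and Vardi \cite{vardi}; Gr\"adel and Meer \cite{gm} simulate real machines in a similar way on ranked structures. The table is not new, but here it can be written directly over the unordered network, because it refers to tuples only through their numerical values.

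The fact behind our upper bound, that numbers grow slowly when multiplication is restricted, is familiar from additive and weak machines over the reals \cite{koiran}.

\section{Preliminaries}\label{secprel}

\subsection{FNNs}

A \emph{feedforward neural network} (FNN) $\Net$ is a finite directed acyclic graph without isolated nodes. Its sources, the \emph{inputs}, are linearly ordered, as are its sinks, the \emph{outputs}. The other nodes are \emph{hidden}. Each edge has a real weight $w(v,u)$, and each non-input node has a real bias $b(u)$. The \emph{depth} of a node is the length of a longest path ending in it.

The $i$th input computes the $i$th coordinate of the argument. Any other node $u$ computes $b(u)+\sum_{v}w(v,u)f_v$, where $v$ ranges over its predecessors and $f_v$ is the function computed at $v$. At hidden nodes, this is followed by $z\mapsto\max(0,z)$. The outputs together compute the function $f^\Net$. We write $\K(*,*)$ for the class of all FNNs.

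We view $\Net$ as a weighted structure $(V,E,\In,\Out,b,w)$. Here $\In$ and $\Out$ are the reflexive linear orders on the inputs and outputs, and $b$ and $w$ take the value $\bot$ where they are undefined.

\subsection{Model-agnostic queries and reduced networks}

A boolean query $Q$ on $\K(*,*)$ is \emph{model-agnostic} if $Q(\Net)$ depends only on $f^\Net$. It is \emph{polynomial-time} if it can be decided in polynomial time on networks with rational weights and biases written in binary.

Let $w(C,u)$ be the total weight of the edges from a set $C$ of nodes to $u$. An equivalence relation $\sim$ is defined by induction on depth. Two distinct nodes $u,u'$ are equivalent if they are hidden, have the same depth and the same bias, and satisfy $w(C,u)=w(C,u')$ for all classes $C$ of smaller depth. (For all other classes, both totals are $0$.)

The nodes of the \emph{reduced network} $\RNet$ are the classes $\tilde u$. Each edge $(v,u)$ of $\Net$ gives an edge $(\tilde v,\tilde u)$ of weight $w(\tilde v,u)$. The bias of $\tilde u$ is $b(u)$, and the orders on inputs and outputs are inherited. Grouping the predecessors of $u$ by class shows, by induction on depth, that $u$ and $\tilde u$ compute the same function. Hence
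\begin{equation}\label{eq:same}
f^{\Net}=f^{\RNet}.
\end{equation}

Throughout, $n$ is the number of nodes of $\RNet$, so $n\ge2$. A class of FNNs has \emph{polynomially bounded reduced weights} if there is a polynomial $P$ such that, for each member $\Net$, every weight and bias of $\RNet$ is a fraction $a/q$ of integers with $|a|\le P(n)$ and $1\le q\le P(n)$.

\subsection{\ifpsum\ and its scalar fragment}

Variables range over the finite universe $A$ of a structure $\A$. Terms take values in $\mathbb R\cup\{\bot\}$, where $\bot$ is smaller than every real. Arithmetic on $\bot$ yields $\bot$, as does division by zero. The formulas of \fosum\ are those of first-order logic, with comparisons of terms as additional atoms. Its terms are
\[
\theta::=\lambda\mid F(\vec x)\mid\theta\circ\theta\mid\If\varphi\Then\theta\Else\theta\mid\sum_{\vec x:\varphi}\theta,
\]
where $\lambda$ is rational or $\bot$, $F$ is a weight function symbol, $\circ\in\{+,-,\cdot,/\}$, and $\varphi$ is a formula. The sum ranges over the tuples satisfying $\varphi$.\footnote{If the sum is instead defined by multiplying $\theta$ with the truth value of $\varphi$, replace each summand $\theta$ by $\If\varphi\Then\theta\Else0$ in what follows.} We write $\#\{\vec x:\varphi\}$ for $\sum_{\vec x:\varphi}1$, and $\avg_{\vec x:\varphi}\theta$ for $(\sum_{\vec x:\varphi}\theta)/\#\{\vec x:\varphi\}$.

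A \emph{rule} $F(\vec x)\gets\theta$ defines a function in rounds. Initially $F$ is $\bot$ everywhere. In each round, every entry that is still $\bot$ receives the value of $\theta$, computed from the previous version of $F$. At most $|A|^{|\vec x|}$ rounds change anything. The logic \ifpsum\ adds terms $\ifp(F(\vec x)\gets\theta)(\vec x')$ for the resulting function. Such a term binds $F$, and bound symbols are called \emph{intensional}.

Call a subterm a \emph{scalar} if no intensional symbol occurs free in it. An expression belongs to \sifpsum\ if every product in it has a scalar factor and every divisor in it is a scalar. This is the definition of \cite{gssv}, unfolded.

There is also a Datalog-like syntax. A \emph{program} is a sequence of \emph{strata}, each a set of simultaneous rules for weight functions and for inflationary relations. In a stratum, only the symbols defined there count as intensional. We shall only write strata consisting of one rule $F(\vec x)\gets\theta$. Substituting the corresponding $\ifp$-term for $F$ in later strata turns such a program into an expression and preserves scalarness. Our construction therefore serves both syntaxes.

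\section{Polynomial-time evaluation}\label{seceval}

\begin{theorem}[\cite{gssv}]\label{theo:eval}
Every \sifpsum\ expression $\xi$ can be evaluated, on a structure $\A$ with rational weights and an assignment to its free variables, in time polynomial in the bit size of $\A$.
\end{theorem}

\begin{proof}
We use induction on the length of $\xi$. Evaluate $\xi$ by following the definition of the semantics, but obtain the scalar operand of each product or quotient by a subroutine call. This operand is a shorter \sifpsum\ term over the vocabulary of $\A$. So each call takes polynomial time, and its result has polynomially many bits. Each quantifier, summation or fixpoint multiplies the number of steps by a polynomial in $|A|$. In total there are thus polynomially many calls, look-ups, comparisons and arithmetic operations. It remains to bound the numbers $x_1,\dots,x_t$ that these steps successively produce.

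Let $S$ be the set of nonzero rationals that are weights of $\A$, constants of $\xi$, or results of calls. Writing them in lowest terms, put
\[
D\coloneqq2\prod_{a/q\in S}|a|\,q .
\]
Then $D$ has polynomially many bits. For $\lambda\in S$, both $D\lambda$ and $D/\lambda$ are integers, and $|\lambda|,|1/\lambda|\le D$. Each $x_i$ lies in $S\cup\{0\}$, or is the sum or difference of two earlier numbers, or is an earlier number multiplied or divided by a member of $S$. By induction on $i$,
\[
D^ix_i\in\mathbb Z\qquad\text{and}\qquad|x_i|\le D^i .
\]
Hence every $x_i$ has $O(t\log D)$ bits.
\end{proof}

The same argument evaluates a scalar program, one stratum after another.

\section{Completeness}\label{seccomp}

\begin{theorem}[\cite{gssv}]\label{theo:complete}
Let $Q$ be a polynomial-time model-agnostic boolean query on $\K(*,*)$, and let $\K'\subseteq\K(*,*)$ have polynomially bounded reduced weights. Then some \sifpsum\ sentence expresses $Q$ on $\K'$.
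\end{theorem}

The proof takes up the next three subsections.

\subsection{Ranking the nodes}

The first rule defines a unary function $r$. It uses the abbreviations
\begin{align*}
s(z,x)&\coloneqq\If r(z)=r(x)\Then b(x)\Else\sum_{v:E(v,x)\wedge r(v)=r(z)}w(v,x),\\
y\lhd x&\coloneqq\exists z\,\bigl(s(z,y)<s(z,x)\wedge\forall z'\,(r(z')<r(z)\to s(z',y)=s(z',x))\bigr),\\
\ready(x)&\coloneqq r(x)=\bot\wedge\forall v\,(E(v,x)\to r(v)\ne\bot).
\end{align*}
The rule is
\begin{equation}\label{eq:rank}
\begin{aligned}
r(x)\gets{}&\If\In(x,x)\Then\#\{y:\In(y,x)\}\\
&\ElseIf\Out(x,x)\Then0-\#\{y:\Out(y,x)\}\\
&\ElseIf\ready(x)\Then\#\{y:r(y)\ne\bot\vee(\ready(y)\wedge y\lhd x)\}\Else\bot.
\end{aligned}
\end{equation}

\begin{lemma}\label{lem:rank}
In the fixpoint, $r$ is defined everywhere, and $r(u)=r(u')$ iff $u\sim u'$.
\end{lemma}

\begin{proof}
Call $u$ \emph{ranked} if $r(u)\ne\bot$. We show that after round $d+1$:
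\begin{itemize}
\item the ranked nodes are the inputs, the outputs, and the hidden nodes of depth at most $d$;
\item two of them have the same rank iff they are equivalent;
\item all ranks are smaller than the number $h$ of ranked nodes.
\end{itemize}
Round $1$ gives the ranks $1,2,\dots$ to the inputs and $-1,-2,\dots$ to the outputs. It ranks no hidden node, as these have predecessors. This settles $d=0$.

Assume the claim for $d$. Outputs have no outgoing edges, so the ready nodes are exactly the hidden nodes of depth $d+1$. For a ready node $u$, list the values $s(z,u)$ in increasing order of $r(z)$, with one entry for each value of $r$. The list starts with $b(u)$, for $r(z)=\bot$. It continues with $w(C,u)$ for all ranked classes $C$, which include all classes of depth at most $d$. So two ready nodes have the same list iff they are equivalent, and $\lhd$ compares their lists lexicographically.

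The next round gives $u$ the rank $h$ plus the number of ready nodes with a smaller list. These ranks were unused, they agree exactly when the lists agree, and they are smaller than the new number of ranked nodes.
\end{proof}

From now on $r$ denotes the fixpoint. The term $s$ then describes $\RNet$: the value $s(v,u)$ is the bias of $\tilde u$ if $v\sim u$, and it is the weight of $(\tilde v,\tilde u)$ if that pair is an edge.

\begin{example}
Join one input to one output through $a$ parallel hidden nodes, with all weights $1$ and all biases $0$. The input gets rank $1$, the output rank $-1$, and every hidden node rank $2$. For hidden $v$ and the output $u$ we get $s(v,u)=a$. Here $n=3$, so these networks do not have polynomially bounded reduced weights.\qed
\end{example}

\subsection{Writing down the reduced network}

Put $\size(y)\coloneqq\#\{z:r(z)=r(y)\}$. Summing $1/\size(y)$ over a class gives $1$. So the term $\sum_{y:y=y}1/\size(y)$ has value $n$, and
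\[
\iota(x)\coloneqq\sum_{y:r(y)<r(x)}1/\size(y)
\]
numbers the classes $0,\dots,n-1$. For a tuple $\vec x=(x_0,\dots,x_{k-1})$ of fixed length, the term
\[
\num{\vec x}\coloneqq\iota(x_0)+n\cdot\iota(x_1)+\dots+n^{k-1}\cdot\iota(x_{k-1})
\]
therefore takes exactly the values $0,\dots,n^k-1$.

Let $P$ be the polynomial for $\K'$, and fix $c\ge1$ with $P(n)<n^c$ for all $n\ge2$. Let $\vec z=(x,y,\vec a,\vec a',\vec q)$, where $\vec a,\vec a',\vec q$ are $c$-tuples, and let $\ell=3c+2$ be its length. Consider the five formulas
\begin{gather*}
\alpha_0\coloneqq(x=x),\qquad\alpha_1\coloneqq\In(x,y),\qquad\alpha_2\coloneqq\Out(x,y),\qquad\alpha_3\coloneqq E(x,y),\\
\alpha_4\coloneqq\bigl(s(x,y)=(\num{\vec a}-\num{\vec a'})/\num{\vec q}\bigr).
\end{gather*}
For a term $j$, we pack them into a five-bit letter:
\[
\init(j)\coloneqq\sum_{i=0}^4\Bigl(\If\exists\vec z\,(\num{\vec z}=j\wedge\alpha_i)\Then2^i\Else0\Bigr).
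\]
Because of $\alpha_0$, this letter is nonzero exactly for $j=0,\dots,n^\ell-1$. Let $W$ be the word $\init(0)\cdots\init(n^\ell-1)$.

For $\Net\in\K'$, the network $\RNet$ can be read off $W$ in polynomial time. The length of $W$ gives $n$. The base-$n$ digits of a position give two classes and three numbers below $n^c$. Bits $1$, $2$ and $3$ give the input order, the output order and the edges. Finally, by the choice of $c$, each weight or bias is a difference of two such numbers divided by a third. So bit $4$ is set at some position for the relevant pair of classes, and any such position gives the correct value.

\subsection{Running the machine}

Take a deterministic Turing machine that recovers $\RNet$ from $W$ and then decides $Q(\RNet)$, in time polynomial in $n$. We may assume that it has a single tape with cells $0,1,2,\dots$, that it starts on cell $0$, and that halting configurations repeat forever. Fix $k\ge\ell$ such that it halts in fewer than $n^k$ steps for all $\Net\in\K'$.

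Write a configuration as a sequence of symbols, where the symbol of the scanned cell also records the state. Number the finitely many symbols so that the blank is $0$, the input letters keep their values, and the letter $\sigma$ scanned in the initial state is $\sigma+32$. The symbol in cell $j$ at time $t+1$ is a fixed function $\delta$ of the symbols in cells $j-1,j,j+1$ at time $t$, with cells $-1$ and $n^k$ read as blank. As $\delta$ is a finite table, it can be written as a nested conditional, which we let return $\bot$ if an argument is $\bot$.

The second rule defines a function $T(\vec t,\vec j)$ of two $k$-tuples. For terms $\tau$ and $\eta$, abbreviate
\[
T[\tau,\eta]\coloneqq\If0\le\eta<n^k\Then\avg_{(\vec t',\vec j'):\num{\vec t'}=\tau\wedge\num{\vec j'}=\eta}T(\vec t',\vec j')\Else0 .
\]
With $t$ standing for $\num{\vec t}$ and $j$ for $\num{\vec j}$, the rule is
\begin{equation}\label{eq:table}
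\begin{aligned}
T(\vec t,\vec j)\gets{}&\If t=0\Then\init(j)+(\If j=0\Then32\Else0)\\
&\textsf{else }\delta\bigl(T[t-1,j-1],\,T[t-1,j],\,T[t-1,j+1]\bigr).
\end{aligned}
\end{equation}

By induction on $t$, the entry $T(\vec t,\vec j)$ is set in round $t+1$, to the symbol in cell $j$ at time $t$. For $t=0$ this is the definition of $W$. For $t>0$, the middle argument of $\delta$ is $\bot$ until row $t-1$ has been filled. After that, each average is taken over a nonempty set of entries that all hold the same, correct, symbol.

Consequently, the sentence
\[
\exists\vec t\,\exists\vec j\bigvee_{\sigma\text{ accepting}}T(\vec t,\vec j)=\sigma
\]
holds in $\Net\in\K'$ iff $Q(\RNet)$ does. By \eqref{eq:same} and model-agnosticism, $Q(\RNet)=Q(\Net)$.

It remains to check scalarness. Rule \eqref{eq:rank} contains no product or quotient. In rule \eqref{eq:table}, the function $r$ is already computed, and $T$ occurs in no product and in no divisor. This proves Theorem~\ref{theo:complete}.\qed

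\begin{remark}
The displayed theorem in \cite{gssv} leaves model-agnosticism implicit; it appears in the abstract and the proof there, and in the restatement in \cite{grohe}. We used it only in the last step. For any isomorphism-invariant polynomial-time $Q$, our sentence decides $Q(\RNet)$.

Parameters and candidate results can be supplied as extra weight functions, either nullary or defined on the inputs and outputs, and bounded like the reduced weights. Each needs one more bit per letter, defined like $\alpha_4$.
\end{remark}

The bound on the weights entered only through $\alpha_4$. If that formula reports binary digits instead, we obtain a stronger statement than that of \cite{gssv} (see the appendix).

\begin{proposition}\label{prop:bits}
Theorem~\ref{theo:complete} remains true if the numerators and denominators in $\RNet$ are only required to have absolute value at most $2^{P(n)}$.
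\end{proposition}

\section{Conclusion}\label{seconc}

Two recursive rules suffice for the completeness theorem, and neither multiplies a recursively defined value by another. The upper bound rests on one common denominator. That argument fails for unrestricted \ifpsum, where repeated squaring is possible, and so it does not settle the data complexity of the full logic, a question raised in \cite{gssv}.

\begin{thebibliography}{99}

\bibitem{av} S.~Abiteboul and V.~Vianu. Computing with first-order logic. \emph{Journal of Computer and System Sciences} 50, 1995.

\bibitem{cook} S.~A. Cook. The complexity of theorem-proving procedures. In \emph{STOC}, 1971.

\bibitem{gg} E.~Gr\"adel and Y.~Gurevich. Metafinite model theory. \emph{Information and Computation} 140, 1998.

\bibitem{gm} E.~Gr\"adel and K.~Meer. Descriptive complexity theory over the real numbers. In \emph{STOC}, 1995.

\bibitem{grohe} M.~Grohe. Query languages for machine-learning models. arXiv:2601.09381, 2026.

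\bibitem{ql4nn} M.~Grohe, C.~Standke, J.~Steegmans and J.~Van den Bussche. Query languages for neural networks. In \emph{ICDT}, 2025.

\bibitem{gssv} M.~Grohe, C.~Standke, J.~Steegmans and J.~Van den Bussche. Recursive querying of neural networks via weighted structures. arXiv:2601.03201, 2026.

\bibitem{immerman} N.~Immerman. Relational queries computable in polynomial time. \emph{Information and Control} 68, 1986.

\bibitem{koiran} P.~Koiran. A weak version of the Blum, Shub \& Smale model. DIMACS Technical Report 94-10, 1994.

\bibitem{otto} M.~Otto. Bisimulation-invariant PTIME and higher-dimensional $\mu$-calculus. \emph{Theoretical Computer Science} 224, 1999.

\bibitem{prabhakar} P.~Prabhakar. Bisimulations for neural network reduction. arXiv:2110.03726, 2021.

\bibitem{schrijver} A.~Schrijver. \emph{Theory of Linear and Integer Programming}. Wiley, 1986.

\bibitem{vardi} M.~Y. Vardi. The complexity of relational query languages. In \emph{STOC}, 1982.

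\end{thebibliography}

\appendix
\section{Proof of Proposition~\ref{prop:bits}}

We use the following consequence of the continued fraction algorithm \cite[Chapter~6]{schrijver}. Given a rational $\rho$ and a positive integer $H$ in binary, there is at most one rational with denominator at most $H$ at distance less than $1/(2H^2)$ from $\rho$. If it exists, it can be found in polynomial time.

We may assume that $P$ has natural coefficients. Put $H\coloneqq2^{P(n)+2}$, and choose $c$ with $n^c\ge2P(n)+6$ for all $n\ge2$. Define
\[
g(x,y)\coloneqq\frac12+\frac{s(x,y)}{2+2\,|s(x,y)|},
\]
where the absolute value is a conditional. If $s(x,y)=a/q$ is a weight or bias of $\RNet$, then $g(x,y)=(q+|a|+a)/(2q+2|a|)$. This lies in $(0,1)$ and has denominator at most $H$. Moreover, it determines $s(x,y)$, by $s=(2g-1)/(1-|2g-1|)$.

Between rules \eqref{eq:rank} and \eqref{eq:table}, insert the following scalar rule, in which $\vec i$ is a $c$-tuple and $G'$ stands for $G(x,y,\vec i')$:
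\begin{align*}
G(x,y,\vec i)\gets{}&\If\num{\vec i}=0\Then g(x,y)\\
&\textsf{else }\avg_{\vec i':\num{\vec i'}=\num{\vec i}-1}\bigl(\If G'<1/2\Then2\cdot G'\Else2\cdot G'-1\bigr).
\end{align*}
By induction on $\num{\vec i}$, the value $G(x,y,\vec i)$ is the fractional part of $2^{\num{\vec i}}g(x,y)$ whenever $s(x,y)\ne\bot$.

Now take $\vec z=(x,y,\vec i)$, $\ell=c+2$, and $\alpha_4\coloneqq(G(x,y,\vec i)\ge1/2)$. The word $W$ then contains the first $n^c$ binary digits of $g(x,y)$ for every weight and bias. These digits approximate $g(x,y)$ with error less than $2^{-n^c}<1/(2H^2)$. So the machine can recover $g(x,y)$, and with it $s(x,y)$, in time polynomial in $n$. The rest of the proof is unchanged.\qed

\end{document}
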